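\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\dl}{\frac{d}{d\ell}}

\title{Particle-Like Solutions of the Einstein-Dirac-Maxwell Equations\\
from Weak Charge to Zero Binding Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a non-perturbative existence proof for static, spherically symmetric solutions of the Einstein-Dirac-Maxwell equations describing two fermions of mass $m$, charge $e$ and energy $\omega$. For every rotation number, and at arbitrarily large central redshift, we construct a connected family of solutions which starts at arbitrarily small $e/m$, crosses the value $e/m=1$ where the Newtonian force becomes repulsive, and reaches a normalizable state with $\omega=m$. The ADM mass of these solutions exceeds $2\min(e,m)$. We also show that there are infinitely many normalized solutions for every prescribed pair $0<e<m$.
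\end{abstract}

\section{Introduction}

In \cite{FSY2}, Finster, Smoller and Yau added an electromagnetic field to their model \cite{FSY1} of two self-gravitating fermions in a singlet state, and computed particle-like solutions numerically. Unexpectedly, the solutions persisted when the charge $e$ was slightly larger than the mass $m$, up to a threshold at which the binding energy $m-\omega$ vanished. In this paper we prove that such solutions exist, that the threshold is reached, and that there is a particle-like solution at the threshold itself.

In units $\hbar=c=\mathcal G=1$, the Einstein-Dirac-Maxwell (EDM) equations for two particles read
\begin{equation}\label{EDM}
R^i_j-\tfrac12R^k_k\,\delta^i_j=-8\pi T^i_j,\qquad (G-m)\Psi_a=0,\qquad
\nabla_kF^{jk}=4\pi e\sum_{a=1}^2\overline{\Psi_a}G^j\Psi_a ,
\end{equation}
with Dirac operator $G$ and Dirac matrices $G^j$. We take $e,m>0$. In the Newtonian limit the interaction is proportional to $e^2-m^2$, so this limit has no bound states for $e\ge m$.

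Our results, stated precisely in Section 2, are the following. Fix a rotation number $n\ge0$ and any value $u_0>1$ of the locally measured energy of the fermions at the center, in units of $m$. There is a connected family of solutions with these data which runs from any given $e/m\le1$ into the range $e/m>1$ and reaches a solution with $\omega=m$ (Theorem \ref{T1}). The central redshift exceeds $u_0-1$, so it can be arbitrarily large. The ADM mass $\rho$ satisfies $\rho>2\min(e,m)$. For our solutions this proves the numerical observation of \cite{FSY2,HA} that $\rho-2m>0$ when $e\ge m$. Solutions with $\omega=m$ occur for a whole interval of values of $e/m$ (Theorem \ref{T2}). Finally, for any prescribed $0<e<m$, however large $m$ is, there are solutions with every sufficiently large rotation number (Theorem \ref{T3}).

We use the distance from the center as radial coordinate. In \cite{FSY2} the area radius is used, which presupposes that it is monotone. We prove this monotonicity for an explicit range of $u_0$, which covers all solutions in Theorems \ref{T2} and \ref{T3}. For larger $u_0$ our solutions are smooth solutions of \eqref{EDM} without horizons, but we leave the monotonicity open. We do not treat uniqueness, stability, or the spiral form of the mass-energy curve.

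The closest rigorous result that we know is due to Rota Nodari \cite{RN2}. She obtained solutions for $e<m$ and small $m-\omega$ by perturbing the ground state of the Choquard equation. For the uncharged system see \cite{Bi,RN1,St}. Further numerical solutions with $e>m$ are given in \cite{HA} and, for boson stars, in \cite{LA}. Our shooting argument is modeled on that of Bizo\'n and Wasserman \cite{BW} for neutral boson stars. The idea of following orbits past a maximum of the area radius comes from \cite{BFM}, and continuation by degree goes back to Leray and Schauder. That a repulsive Coulomb tail allows threshold eigenfunctions with stretched exponential decay is known for linear Schr\"odinger operators; see \cite{HJL}. The main new ingredients are the identity \eqref{Y}, which compares mass and charge, and the trapping region of Lemma \ref{trap}, which gives compactness for $e>m$.

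\section{The Equations}

Let $x\ge0$ be the distance from the center, and write the metric as
\[ ds^2=T(x)^{-2}dt^2-dx^2-R(x)^2(d\vartheta^2+\sin^2\vartheta\,d\varphi^2). \]
The singlet ansatz of \cite{FSY1} describes the spinors by their energy $\omega$ and two real radial functions $\tilde\alpha,\tilde\beta$. Let $\phi$ be the electric potential and $A=(dR/dx)^2$. Where $dR/dx>0$, the equations \eqref{EDM} reduce to the system of \cite[Section 2]{FSY2}, in which a prime denotes $d/dR$:
\begin{equation}\label{FSY}
\begin{aligned}
\sqrt A\,\tilde\alpha'&=\tilde\alpha/R-((\omega-e\phi)T+m)\tilde\beta,\\
\sqrt A\,\tilde\beta'&=((\omega-e\phi)T-m)\tilde\alpha-\tilde\beta/R,\\
RA'&=1-A-16\pi(\omega-e\phi)T^2(\tilde\alpha^2+\tilde\beta^2)-R^2AT^2\phi'^2,\\
2RA\,T'/T&=A-1-16\pi(\omega-e\phi)T^2(\tilde\alpha^2+\tilde\beta^2)+32\pi T\tilde\alpha\tilde\beta/R\\
&\qquad+16\pi mT(\tilde\alpha^2-\tilde\beta^2)+R^2AT^2\phi'^2,\\
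\sqrt A\,(R^2\sqrt A\,T\phi')'&=-8\pi eT(\tilde\alpha^2+\tilde\beta^2).
\end{aligned}
\end{equation}
A \emph{particle-like solution} is a smooth solution of \eqref{EDM} on $\mathbb R\times\mathbb R^3$ of this form, with $0<T<\infty$, such that
\begin{equation}\label{BC}
4\pi\int_0^\infty(\tilde\alpha^2+\tilde\beta^2)\,T\,dx=1,\qquad
\lim_{x\to\infty}\Big(T,\ \frac{dR}{dx},\ \phi,\ \frac R2(1-A)\Big)=(1,1,0,\rho)
\end{equation}
with finite ADM mass $\rho$. Its \emph{rotation number} is the number of zeros of $\tilde\alpha$ in $x>0$. We put
\[ q=\frac em,\qquad u_0=\frac{(\omega-e\phi(0))\,T(0)}{m}. \]

\begin{theorem}\label{T1}
Let $n\ge0$, $u_0>1$ and $0<q_0\le1$. There is a compact connected family of particle-like solutions, all with rotation number $n$ and this value of $u_0$, which contains a solution with $e/m=q_0$ and a solution with $\omega=m$. The quantities $m,e,\omega,\rho$ are continuous on the family, and every member has the following properties.
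\begin{enumerate}
\item[(a)] $0<\omega\le m$, \ $T(0)>u_0$, \ $(e/m)^2<2u_0-1$, \ and \ $\rho>2\min(e,m)$.
\item[(b)] If $\omega<m$, the spinors decay exponentially. If $\omega=m$, then $e>m$ and $\rho<2e^2/m$, and the spinors are $O(\exp(-c\sqrt x))$ for some $c>0$.
\item[(c)] If $u_0-1\le\frac17\min(e/m,1)^4$, then $dR/dx>0$ everywhere, so that \eqref{FSY} holds for all $R>0$ with $A>0$.
\end{enumerate}
\end{theorem}

In particular, let $q_*>1$ be the least value of $e/m$ among the members with $\omega=m$. Then every $e/m\in[q_0,q_*)$ is attained by a solution with $\omega<m$.

\begin{theorem}\label{T2}
For each $n\ge0$ there is $q_n^*>1$ such that, for every $q\in(1,q_n^*]$, there is a particle-like solution with rotation number $n$, $e/m=q$, $\omega=m$ and $dR/dx>0$.
\end{theorem}

\begin{theorem}\label{T3}
Let $0<e<m$. For every sufficiently large $n$ there is a particle-like solution with this mass and charge, with rotation number $n$, $\omega<m$ and $dR/dx>0$.
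\end{theorem}

\section{Construction of the Solutions}

\subsection*{Scaling}
We first remove $m$, $\omega$ and the normalization from the problem. Set
\[ \ell=mx,\quad r=mR,\quad L=\frac{T(0)}T,\quad u=\frac{(\omega-e\phi)T}m,\quad
(\alpha,\beta)=\sqrt{8\pi mT(0)}\,(\tilde\alpha,\tilde\beta). \]
A dot denotes $d/d\ell$. Let $\sigma=(\alpha^2+\beta^2)/L$, and let $\theta$ be the continuous polar angle of $(\alpha,\beta)$, with $\theta(0)=0$. In terms of $s=\dot r$, $B=r(1-s)$, $K=r^2\dot L/L$ and $N=\int_0^\ell\sigma$, we study the system
\begin{equation}\label{S}
\begin{gathered}
\dot\alpha=\frac\alpha r-(u+1)\beta,\qquad \dot\beta=(u-1)\alpha-\frac\beta r,\\
\dot r=1-\frac Br,\qquad \dot L=\frac{LK}{r^2},\qquad \dot u=\frac{q^2N-uK}{r^2},\qquad \dot N=\sigma,\\
\dot B=u\sigma+\frac{q^2N^2-B^2}{2r^2},\qquad
\dot K=(2u-\cos2\theta)\sigma+\frac{q^2N^2-K^2}{r^2}.
\end{gathered}
\end{equation}
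For each $P=(q,u_0,b)$ in $\mathcal P=(0,\infty)\times(1,\infty)\times(0,\infty)$ it has a solution with
\[ r\sim\ell,\quad L\sim1,\quad u\sim u_0,\quad \alpha\sim\sqrt b\,\ell,\quad
\beta\sim\tfrac13\sqrt b\,(u_0-1)\ell^2, \]
\[ N\sim\tfrac13b\ell^3,\quad B\sim u_0N,\quad K\sim(2u_0-1)N\qquad(\ell\to0). \]
Indeed, the vector $y=(u,L,r/\ell,\alpha/(\sqrt b\,\ell),\beta/(\sqrt b\,\ell^2),N/\ell^3,B/\ell^3,K/\ell^3)$ satisfies an analytic system $\ell\dot y=\Phi(\ell^2,y)$ with $\Phi(0,y(0))=0$. The matrix $D_y\Phi(0,y(0))$ is triangular, with eigenvalues $0,-1,-3$. As none of them is a positive integer, the Briot-Bouquet theorem \cite[Chapter 4]{IKSY} gives a unique solution analytic in $\ell^2$, and it depends analytically on $P$, up to and including $b=0$. We call its maximal continuation with $r>0$ the \emph{orbit} of $P$. Since $Lu$ increases, $u>0$.

Put $E=qN/r$ and $p=\sigma\dot\theta$. Direct computation gives
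\begin{gather}
\dot\theta=u-\cos2\theta-\frac{\sin2\theta}r,\qquad
\dl(\alpha\beta)=(u-1)\alpha^2-(u+1)\beta^2,\label{th}\\
Lp=(u-1)\alpha^2+(u+1)\beta^2-\frac{2\alpha\beta}r,\qquad
\dl(Lp)=\dot u\,(\alpha^2+\beta^2)+\frac{2s\alpha\beta}{r^2},\label{p}\\
2r\dot s=1-s^2-E^2-2u\sigma.\label{s}
\end{gather}
These imply that $\Delta=2sK/r-1+s^2+E^2-2p$ satisfies $\dl(rL\Delta)=0$. Hence $\Delta=0$, which we write in two forms:
\begin{equation}\label{con}
\frac{2sK}r=1-s^2-E^2+2p,\qquad 2s(K-B)=\frac{B^2-q^2N^2}r+2rp .
\end{equation}
Together with \eqref{s}, this yields
\begin{equation}\label{nec}
\dl\,\frac sL=-\frac{p+u\sigma}{rL}.
\end{equation}

Suppose that an orbit is global, that $s\to1$, and that $L,N,u,B$ have finite limits $L_\infty,N_\infty,u_\infty,B_\infty$. We undo the scaling with
\begin{equation}\label{phys}
m^2=\frac{N_\infty}2,\quad e=qm,\quad \omega=mu_\infty,\quad T=\frac{L_\infty}L,\quad
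e\phi=\omega-\frac{mu}T,\quad \rho=\frac{B_\infty}m .
\end{equation}
Then \eqref{BC} holds. Near the center $s>0$, and \eqref{S}, \eqref{s}, \eqref{con} give \eqref{FSY}. By the parities in $\ell$, the fields are real analytic on all of $\mathbb R\times\mathbb R^3$. So \eqref{EDM}, being valid near the center, holds everywhere, and we have a particle-like solution.

\subsection*{A priori estimates}
Below, $c$ and $C$ denote positive constants which may change from line to line. The functions $I=L(K-uN)$ and $J=I+\alpha\beta$ satisfy
\begin{gather}
\dot I=(u-1)\alpha^2+(u+1)\beta^2,\qquad \dot J=2(u-1)\alpha^2,\qquad
I-\alpha\beta=2\int_0^\ell(u+1)\beta^2,\label{I}\\
r^2\dot u=(q^2-u^2)N-uI/L.\label{u}
\end{gather}
We will stop an orbit when it meets $\Sigma=\Sigma_1\cup\Sigma_2$, where
\[ \Sigma_1=\{u\le1,\ \alpha\beta\le0\},\qquad \Sigma_2=\{s\le0,\ s^2+E^2\ge1\}. \]
Let $\Sigma^\circ$ be the open set obtained by making all four inequalities strict. Put
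\[ a=\min(q,1),\qquad \bar u=\max(u_0,q),\qquad D=B-aN,\qquad Y=L(u+a)D-2a\alpha\beta . \]

\begin{lemma}\label{apriori}
Suppose that an orbit avoids $\Sigma^\circ$ on $(0,\ell_1)$, and let $0<\ell_0<\ell_1\le\infty$. Then on $(0,\ell_1)$,
\begin{gather*}
I>0,\qquad u\le\bar u,\qquad 0<K\le(2\bar u+1)N,\qquad aN<B\le\bar uN,\qquad -1\le s<1,\\
Y>0,\qquad \dot Y\ge-DY/(2r^2).
\end{gather*}
On $[\ell_0,\ell_1)$ we have $\inf I>0$ and $r\ge\min(r(\ell_0),qN(\ell_0))$. If $\ell_1<\infty$, the orbit extends beyond $\ell_1$ and the inequalities also hold at $\ell_1$.
\end{lemma}

\begin{proof}
Where $\alpha\beta\ge0$, we have $I\ge2\int_0^\ell(u+1)\beta^2$. On an interval where $\alpha\beta<0$ we have $u\ge1$, so $I$ increases from its value at the preceding zero of $\alpha\beta$. Since $\alpha\beta>0$ for small $\ell$, this proves the claims about $I$. Thus $K>0$, $L$ increases, and \eqref{u} gives $u\le\bar u$. From $\dot I\le(\bar u+1)\dl(LN)$ we get the upper bound for $K$. The function $B-\bar uN$ starts at zero and is nonincreasing wherever it is positive, so $B\le\bar uN$.

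Near the center, $D\sim(u_0-a)N$ and $Y\sim[(u_0-a)^2+2a(1-a)]N$ are positive. From \eqref{S} and \eqref{th},
\begin{equation}\label{Y}
\begin{aligned}
\dot Y+\frac{DY}{2r^2}&=L\sigma\big[(u-a)^2+2a(1-a)+2au(1-\cos2\theta)\big]\\
&\quad+\frac1{r^2}\Big[aD\,(I-\alpha\beta)+(q^2-a^2)LN\Big(D+\frac{u+a}2N\Big)\Big].
\end{aligned}
\end{equation}
As long as $D\ge0$, the right side is nonnegative, so $Y>0$. At a first zero of $D$ we would therefore have $\alpha\beta<0$. Just before that point $u\ge1\ge a$, hence $\dot D\ge-(B+aN)D/(2r^2)$, and $D$ cannot reach zero. Thus $D>0$ and $Y>0$ throughout.

Now $B>0$ gives $s<1$. Since the orbit avoids $\Sigma^\circ$, we have $s\ge-1$, and $r\ge qN$ wherever $s<0$. This gives the lower bound for $r$. If $\ell_1<\infty$, the linear equations for $\alpha,\beta$ have bounded coefficients near $\ell_1$. Hence $\sigma,N,B,K,L$ are bounded and the orbit extends. It avoids the open set $\Sigma^\circ$ at $\ell_1$, and the same arguments apply there.
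\end{proof}

In particular, a global orbit avoiding $\Sigma^\circ$ satisfies
\begin{equation}\label{tail}
r\le\ell,\qquad \int_\ell^\infty r^{-2}\ge\frac1{r(\ell)} .
\end{equation}

\begin{lemma}\label{exit}
Suppose that an orbit avoids $\Sigma^\circ$ on $(0,\ell_1]$ and lies in $\Sigma$ at $\ell_1$. Then it lies in $\Sigma^\circ$ immediately after $\ell_1$, unless $q>1$ and, at $\ell_1$,
\begin{equation}\label{touch}
u=1,\qquad J\le(q^2-1)LN .
\end{equation}
If $q\le1$ and the orbit lies in $\Sigma_2$ at $\ell_1$, then $\alpha(\ell_1)\ne0$.
\end{lemma}

\begin{proof}
On $\Sigma_2$ we have $\dot s<0$ by \eqref{s}. If moreover $s^2+E^2=1$, then
\[ \frac r2\,\dl(s^2+E^2)=q\sigma E-s(u\sigma+E^2)>0 . \]
So from $\Sigma_2$ the orbit enters $\Sigma^\circ$. By \eqref{th}, it also does so from $\Sigma_1$ if $u<1$ or $\dot u<0$. In the remaining case $u=1$ and $\dot u\ge0$. Then \eqref{u} gives $0<I\le(q^2-1)LN$, and $J\le I$ because $\alpha\beta\le0$.

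Let $q\le1$. At a point with $s=0$ we have $qN<B=r$, so $E<1$. A point of $\Sigma_2\setminus\Sigma^\circ$ on the orbit therefore has $s<0$ and $s^2+E^2=1$. There $p<0$ by \eqref{con}, so $\alpha\neq0$ by \eqref{p}.
\end{proof}

\subsection*{Behavior at infinity}
By \eqref{th}, $\theta$ crosses odd multiples of $\pi/2$ only upwards, and transversally. Where $\alpha\ne0$, the function $z=\tan\theta$ obeys
\begin{equation}\label{ric}
\dot z=u-1+(u+1)z^2-2z/r\ \ge\ u-1-r^{-2}+z^2 .
\end{equation}
Hence $\alpha$ has a zero in every closed interval of length $\pi/\lambda$ on which $u-1-r^{-2}\ge\lambda^2$.

Call an orbit \emph{admissible} if it is global, avoids $\Sigma$, and $\alpha$ has finitely many zeros. On such an orbit $u>1$ at all zeros of $\alpha\beta$, so $\theta$ crosses every multiple of $\pi/2$ upwards. Thus $\theta$ is bounded and $\alpha\beta$ has a fixed sign for large $\ell$.

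\begin{lemma}\label{decay}
On an admissible orbit, $r^2(u-1)$ does not tend to $+\infty$. If $1-u\ge c/\ell$ for $\ell\ge\ell_1$, then $\alpha^2+\beta^2\le C\exp(-c'\sqrt\ell)$ for $\ell\ge\ell_1$, with constants that are locally uniform in $c$, $q$ and the data at $\ell_1$. If $1-u\ge c$, the decay is exponential.
\end{lemma}

\begin{proof}
If $r^2(u-1)\to\infty$, apply \eqref{ric} on $[\ell,\ell+r(\ell)]$, where $r\le2r(\ell)$. For large $\ell$ each such interval contains a zero of $\alpha$, which is impossible.

If $1-u\ge c/\ell$, then $\alpha\beta>0$ and
\[ -\dl(\alpha\beta)\ge\frac c\ell\,\alpha^2+\beta^2\ge2\sqrt{c/\ell}\;\alpha\beta . \]
So $\alpha\beta\le C\exp(-4\sqrt{c\ell})$ and $\int_\ell^{\ell+1}(\alpha^2+\beta^2)\le C\ell\,(\alpha\beta)(\ell)$. The logarithmic derivative of $\alpha^2+\beta^2$ is at most $2+2/r$ in absolute value, which gives the pointwise estimate. The case $1-u\ge c$ is treated in the same way.
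\end{proof}

Let $\cS_n\subset\mathcal P$ be the set of parameters whose orbit is admissible, has bounded $L$ and $N$, and has exactly $n$ zeros of $\alpha$ in $\ell>0$. The next lemma shows that these parameters give particle-like solutions.

\begin{lemma}\label{asym}
Let $P\in\cS_n$. Then $s\to1$, the functions $L,N,u,B,K$ converge, and
\[ 0<u_\infty\le1,\qquad K_\infty=B_\infty>aN_\infty . \]
For large $\ell$ we have $1-u\ge c/\ell$ and $\alpha\beta>0$. If $u_\infty=1$, then $q>1$ and $B_\infty<q^2N_\infty$.
\end{lemma}

\begin{proof}
Since $\dot L\ge I/r^2$, the function $r^{-2}$ is integrable at infinity, and $r\to\infty$ by \eqref{tail}. As $B$ is bounded, $s\to1$. The derivatives of the five functions are integrable, so the limits exist. We have $u_\infty>0$ because $Lu$ increases, and $u_\infty\le1$ by Lemma \ref{decay}. Since $|p|\le C\sigma$ and $\liminf\ell\sigma=0$, equation \eqref{con} gives $K_\infty=B_\infty$. By Lemma \ref{apriori}, $\liminf Y>0$. Since $\liminf|\alpha\beta|=0$, this gives $B_\infty>aN_\infty$.

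It remains to treat the case $u_\infty=1$. We first show that $u>1$ cannot hold for all large $\ell$. Let $\chi=\exp\int_1^\ell r^{-1}$. Since $\dl\log(\chi/r)=B/r^2$, the function $\chi$ is comparable to $\ell$ at infinity. We have
\begin{equation}\label{chi}
\dl(\chi\beta)=(u-1)\chi\alpha,\qquad \dl(\alpha/\chi)=-(u+1)\beta/\chi .
\end{equation}
If $\alpha\beta<0$ for large $\ell$, then $|\alpha|$ increases, which contradicts $\alpha\in L^2$. So we may assume $\alpha,\beta>0$ for large $\ell$. If also $u>1$, then $\beta\ge c/\chi$, and hence $\alpha\ge c\chi\int_\ell^\infty\chi^{-2}\ge c'$. This again contradicts $\alpha\in L^2$.

Let $Z=uK-q^2N=-r^2\dot u$. By what we just showed, $Z$ cannot be positive for all large $\ell$. Thus $Z_\infty\le0$, and $q>1$ by \eqref{u}. Suppose that $Z_\infty=0$. Since $\dot\theta=1-\cos2\theta+o(1)$ and $\theta$ is bounded, $\cos2\theta\to1$. In
\[ \dot Z=\sigma\,[2u^2-u\cos2\theta-q^2]+r^{-2}\,[u(q^2N^2-K^2)-KZ], \]
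the brackets tend to $1-q^2<0$ and $q^2(1-q^2)N_\infty^2<0$. So $Z$ decreases to zero and is positive for large $\ell$, a contradiction. Hence $Z_\infty=B_\infty-q^2N_\infty<0$, and $1-u\sim|Z_\infty|/\ell$.
\end{proof}

\begin{prop}\label{sub}
If $q\le1$, then $L$ and $N$ are bounded on every admissible orbit.
\end{prop}

\begin{proof}
\emph{Step 1: $u$ reaches $1$.} Suppose that $u>1$ everywhere. We have
\[ \dl\big(L^2(u^2-1)\big)=-\frac{2L}{r^2}\big(I+(1-q^2)LuN\big)\le-\frac{cL}{r^2}\qquad(\ell\ge1). \]
So $L/r^2$ is integrable at infinity. As $L$ increases, \eqref{tail} gives
\begin{equation}\label{step1}
L/r\to0,\qquad L^2(u^2-1)\ge cL/r .
\end{equation}
Then $r^2(u^2-1)\ge cr/L\to\infty$, contrary to Lemma \ref{decay}. Thus $u$ reaches $1$. By \eqref{u}, $u<1$ from then on, and so $\alpha\beta>0$. We now consider only large $\ell$.

\emph{Step 2: $N$ is bounded.} By \eqref{th}, the functions $\beta^2$ and $(1-u)(\alpha^2+\beta^2)$ are integrable. The second equals $h\dot N/N$, where $h=LN(1-u)>0$. Moreover
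\[ \dot h\ge\frac N{r^2}\big(I+LN(u-q^2)\big)\ge\frac N{r^2}(I-h), \]
so $h\ge c$. Hence $\dot N/N$ is integrable, and $N$, $B$, $K$ are bounded.

\emph{Step 3: $L$ is bounded.} If $r$ ever exceeds $\sup B$, then $s\ge c$ afterwards and $\dot L/L=K/r^2$ is integrable. So it suffices to exclude that $r$ is bounded.

Suppose that $c\le r\le C$. Then $L\ge c\ell$, since $\dot L\ge I/r^2$. Also $qN\le r$: for $s\ge0$ this follows from $qN<B$, and for $s<0$ from the definition of $\Sigma_2$. The inequality
\[ \dl(K-qN)\le C\sigma-\frac{K+qN}{r^2}\,(K-qN) \]
shows that $(K-qN)_+$ is integrable. Since $\dot L/L\le1/r+(K-qN)_+/r^2$, we get $L\le C\chi$, with $\chi=\exp\int_1^\ell r^{-1}$.

We may assume $\alpha,\beta>0$. By \eqref{chi}, $\alpha/\chi$ decreases. Its limit is zero, since otherwise $\sigma\ge c\chi$ and $N$ would be unbounded. Therefore
\[ \alpha(\ell)\le C\int_\ell^\infty e^{-c(\ell'-\ell)}\beta(\ell')\,d\ell' , \]
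and $\alpha\in L^2$ by Young's inequality. Thus $L\sigma$ and $\ell\sigma$ are integrable. Since $s/L\to0$ and $|p|\le C\sigma$, integrating \eqref{nec} gives $|s|\le C\int_\ell^\infty\sigma$. The second form of \eqref{con} now yields
\[ D\le C\Big(\sigma+\int_\ell^\infty\sigma\Big). \]
So $D$ is integrable, and $Y\ge c$ by Lemma \ref{apriori}. But $Y\le2LD\le C(L\sigma+\int_\ell^\infty L\sigma)$, and the right side has lower limit zero. This is a contradiction.
\end{proof}

\subsection*{A trapping region for $e>m$}
For $q>1$ the function $u$ can cross the value $1$ in both directions, and the preceding argument fails. We use instead the open region
\[ \cD=\{\,2u<q^2+1,\quad J<(q^2-1)LN\,\}. \]

\begin{lemma}\label{trap}
Let $q>1$, and consider a global orbit avoiding $\Sigma^\circ$.
\begin{enumerate}
\item[(i)] If $2u<q^2+1$ and $J\le(q^2-1)LN$ at some $\ell_1>0$, then the orbit lies in $\cD$ for all $\ell>\ell_1$.
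\item[(ii)] If the orbit lies in $\cD$ at $\ell_1$, then there is $c>0$, locally uniform in $q$ and the data at $\ell_1$, such that $\dot u\ge cN/r^2$ at all $\ell\ge\ell_1$ where $\alpha\beta\ge0$ and $u\le1+c$.
\item[(iii)] If $P\in\cS_n$, then $u<1$ and $\alpha\beta>0$ wherever the orbit lies in $\cD$. Moreover $q^2<2u_0-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{u}, $u\le u_1:=\max(u(\ell_1),q)$ for $\ell\ge\ell_1$. Since $2q<q^2+1$, we have $2(u_1-1)<q^2-1$. By \eqref{I}, $\dot J\le2(u_1-1)\dl(LN)$. This proves (i). In case (ii) it gives $J\le\gamma LN$ for $\ell\geq\ell_1$, where
\[ \gamma=\max\Big(2(u_1-1),\ \frac{J}{LN}(\ell_1)\Big)<q^2-1 . \]
Where $\alpha\beta\ge0$ we have $I\le J$, so $r^2\dot u\ge(q^2-u^2-\gamma u)N$. This proves (ii).

Let $P\in\cS_n$, and suppose that $u\ge1$ at a point of the orbit in $\cD$. Recall that $\alpha\beta>0$ for large $\ell$. If $\alpha\beta$ has a later zero, move to the last one; there $u>1$ and the orbit is still in $\cD$. From the resulting point on, $\alpha\beta\ge0$, and (ii) forces $u_\infty>1$. This contradicts Lemma \ref{asym}. So $u<1$ in $\cD$, and then $\alpha\beta>0$ by admissibility.

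If $2u_0\le q^2+1$, then \eqref{u} gives $2u<q^2+1$ for all $\ell>0$, and \eqref{I} gives $J<(q^2-1)LN$. So the whole orbit lies in $\cD$, although $u>1$ near the center. This is impossible.
\end{proof}

\subsection*{Compactness}

\begin{lemma}\label{ends}
Let $(q,u_0)$ range over a compact subset of $(0,\infty)\times(1,\infty)$.
\begin{enumerate}
\item[(i)] Given $n$, for all sufficiently small $b$ the function $\alpha$ has $n+1$ zeros in an interval $(0,\ell_1]$ on which $u>1$ and $s>0$.
\item[(ii)] For all sufficiently large $b$, the orbit meets $\Sigma$ before $\alpha$ has a zero in $\ell>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $b=0$ we have $r=\ell$, $u=u_0$, and the rescaled function $\alpha/\sqrt b$ equals $\sin(\lambda\ell)/\lambda$ with $\lambda^2=u_0^2-1$. So (i) follows by continuity.

For (ii), put $\ell_*=1/(2\bar u)$. As long as $\ell\le\ell_*$ and the orbit has not met $\Sigma$, equation \eqref{th} gives $0<\theta\le\bar u\ell\le\frac12$. Suppose that the orbit avoids $\Sigma$ on $(0,\ell_*]$. We show that $b$ is bounded.

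The function $2B-K$ is positive near the center. Its derivative is $\sigma\cos2\theta+(K^2-B^2)/r^2$, which would be positive at a zero. So $0<2B-K<2B$ on $(0,\ell_*]$. Next,
\[ \dl\log\frac\sigma{r^2}=\frac{2B-K}{r^2}-\frac{2(1-\cos2\theta)}r-2\sin2\theta . \]
Here $1-\cos2\theta\le\sin2\theta$, and $\int_0^{\ell_*}r^{-1}\sin2\theta\le\bar u\ell_*=\frac12$ by \eqref{th}. Hence $\log(\sigma/br^2)\ge-2$, and $\sigma\ge br^2/8$ on $(0,\ell_*]$.

Let $\ell_0=(4\bar ub)^{-1/2}$; we may assume $\ell_0<\ell_*/2$. As long as $\ell\le\ell_0$, $\sigma\le2br^2$ and $r\ge\ell/2$, we have $B\le\frac23\bar ub\ell^3$, and therefore
\[ 1-s\le\tfrac43\bar ub\ell^2\le\tfrac13,\qquad
\log\frac\sigma{br^2}\le\tfrac83\bar ub\ell^2\le\tfrac23<\log2 . \]
So both assumptions persist up to $\ell_0$, and $N(\ell_0)\ge b\ell_0^3/96\ge cb^{-1/2}$. On $[\ell_0,\ell_*]$, the inequalities $aN<B\le2r$ give $\dot N\ge a^2bN^2/32$. Integrating, we get $a^2b\,\ell_*/64\le1/N(\ell_0)\le C\sqrt b$. This bounds $b$.
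\end{proof}

\begin{lemma}\label{near}
Let $P\in\cS_k$ with $u_\infty<1$. There are $\delta,\ell_1>0$ such that every orbit with parameter near $P$ avoids $\Sigma$ on $(0,\ell_1]$, has $k\pi<\theta(\ell_1)<(k+\frac12)\pi$, and satisfies one of the following.
\begin{enumerate}
\item[(i)] Its parameter lies in $\cS_k$, and $u\le1-\delta$ for $\ell\ge\ell_1$.
\item[(ii)] The product $\alpha\beta$ has a first zero $\ell_2>\ell_1$, and $u<1$, $s>0$ on $[\ell_1,\ell_2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta=(1-u_\infty)/3$ and $N_*=N_\infty+1$. Choose $\ell_1$ beyond the zeros of $\alpha\beta$ and so large that, at $\ell_1$,
\[ u<1-2\delta,\qquad 0<\alpha\beta<\delta,\qquad N<N_*-1,\qquad r>2N_*\max(\bar u,q^2/\delta). \]
Nearby orbits satisfy the same inequalities and avoid $\Sigma$ on $(0,\ell_1]$. Follow one of them as long as $\alpha\beta>0$, $u\le1-\delta$ and $s\ge\frac12$. There $\dl(\alpha\beta)\le-\delta\dot N$, so $N<N_*$. Consequently
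\[ s\ge1-\frac{\bar uN_*}{r(\ell_1)}>\frac12,\qquad
u\le u(\ell_1)+\frac{2q^2N_*}{r(\ell_1)}<1-\delta . \]
Thus only the condition $\alpha\beta>0$ can fail, and this gives (ii). If it never fails, $K/r^2$ is integrable and we have (i).
\end{proof}

\begin{prop}\label{closed}
The set $\cS_n$ is closed in $\mathcal P$, and $L_\infty,N_\infty,u_\infty,B_\infty$ are continuous on it.
\end{prop}

\begin{proof}
Let $P_i\in\cS_n$ converge to $P\in\mathcal P$. The orbit of $P$ avoids $\Sigma^\circ$, so it is global. It has $\theta\le(n+\frac12)\pi$, so $\alpha$ has finitely many zeros. If $q>1$, Lemma \ref{trap}(iii) for the $P_i$ shows that
\begin{equation}\label{star}
u\le1\ \text{ and }\ \alpha\beta\ge0\quad\text{wherever the orbit of $P$ lies in }\cD .
\end{equation}

\emph{The orbit is admissible.} Suppose that it meets $\Sigma$ at $\ell_1$. By Lemma \ref{exit}, $q>1$ and \eqref{touch} holds. So the orbit lies in $\cD$ for $\ell>\ell_1$. By \eqref{star} and Lemma \ref{trap}(ii), $u\le1$ and $\dot u>0$ for all $\ell>\ell_1$. This contradicts $u(\ell_1)=1$.

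\emph{$L$ and $N$ are bounded.} For $q\le1$ this is Proposition \ref{sub}. Let $q>1$ and suppose that $LN\to\infty$. We claim that $\limsup u\le q$. If $\int^\infty N/r^2=\infty$, this follows from \eqref{u}. Otherwise $u$ converges and $r\to\infty$, so that $\lim u\le1$ by Lemma \ref{decay}.

Since $\dot J\le2(u-1)_+\dl(LN)$, it follows that
\[ \limsup\frac J{LN}\le2(q-1)<q^2-1 . \]
So the orbit eventually lies in $\cD$. By \eqref{star} and Lemma \ref{trap}(ii), $u\le1$ and $\dot u\ge cN/r^2$ for large $\ell$. Hence $N/r^2$ is integrable, so $L$ is bounded. Also $1-u\ge c/\ell$ by \eqref{tail}, so $N$ is bounded by Lemma \ref{decay}. This is a contradiction. Thus $P\in\cS_k$ for some $k$.

\emph{The tails are uniform.} We claim that there are $c,\ell_1>0$ such that $1-u\ge c/\ell$ on $[\ell_1,\infty)$ for $P$ and for all $P_i$ with $i$ large. If $u_\infty<1$ for $P$, this follows from Lemma \ref{near}, since case (ii) there is excluded for admissible orbits. If $u_\infty=1$, Lemmas \ref{decay} and \ref{asym} give $q>1$ and $J/(LN)\to B_\infty/N_\infty-1<q^2-1$. So the orbit of $P$ lies in $\cD$ at some $\ell_1$, and so do those of the $P_i$ for large $i$. By Lemma \ref{trap} they satisfy $u<1$ and $\dot u\ge cN/r^2$ on $[\ell_1,\infty)$, with a common $c$. The claim follows from \eqref{tail}.

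In particular, $\alpha$ has no zeros in $[\ell_1,\infty)$ on any of these orbits, so $k=n$. By Lemma \ref{decay}, $\sigma$ has a common integrable bound. So $N,B,K$ are uniformly bounded, and $s\ge\frac12$ beyond a fixed point. Hence the derivatives of $\log L,N,u,B$ have a common integrable bound, which proves the continuity.
\end{proof}

\subsection*{Continuation}

\begin{prop}\label{cont}
Let $(q(\tau),u_0(\tau))$, $0\le\tau\le1$, be a continuous path in $(0,\infty)\times(1,\infty)$ with $q(0)\le1$. Then
\[ \Gamma=\{(\tau,b):\ (q(\tau),u_0(\tau),b)\in\cS_n\} \]
has a compact connected subset which meets $\{\tau=0\}$ and also meets $\{\tau=1\}\cup\{u_\infty=1\}$.
\end{prop}

\begin{proof}
By Lemma \ref{ends} and Proposition \ref{closed}, $\Gamma$ is compact. Write $\cS_k^<$ for the part of $\cS_k$ where $u_\infty<1$, and put $\theta_n=(n+\frac12)\pi$. We define two subsets of $\mathcal P$.
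\begin{itemize}
\item $P\in U$ if $\theta(\ell_1)=\theta_n$ for some $\ell_1$, the orbit avoids $\Sigma$ on $(0,\ell_1)$, and it is not in $\Sigma_2$ at $\ell_1$.
\item $P\in V$ if the orbit meets $\Sigma^\circ$ at a point where $\theta<\theta_n$, or if $P\in\cS_k^<$ for some $k<n$.
\end{itemize}
The sets $U$, $V$, $\cS_n$ are pairwise disjoint, because $\theta_n$ is crossed only upwards. The set $U$ is open: the crossing is transversal, and just before it $\alpha\beta>0$, so that nearby orbits cannot meet $\Sigma_1$ there.

Consider an orbit with parameter near a point of $\cS_k^<$, $k\le n$. In case (i) of Lemma \ref{near}, its parameter lies in $\cS_k^<$. In case (ii) it enters $\Sigma^\circ$ at $\theta=k\pi$ or at $\theta=(k+\frac12)\pi$. Its parameter then lies in $U$ if this angle is $\theta_n$, and in $V$ otherwise. It follows that $V$ and $W=U\cup V\cup\cS_n^<$ are open.

Every $P$ with $q\le1$ lies in $W$. To see this, follow its orbit until it first meets $\Sigma$ or reaches $\theta_n$. If $\theta=\theta_n$ at that point, then $P\in U$ by the last part of Lemma \ref{exit}. If $\theta<\theta_n$ there, then $P\in V$ by the first part. If there is no such point, the orbit is admissible, and $P\in\cS_k^<$ for some $k\le n$ by Proposition \ref{sub} and Lemma \ref{asym}. Moreover, for $q\le1$, Lemma \ref{ends} shows that $P\in U$ for small $b$ and $P\in V$ for large $b$. In particular, $\Gamma$ meets $\{\tau=0\}$.

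Pull $U,V,W$ back to the $(\tau,b)$-strip. Define $f=\operatorname{dist}(\cdot,\Gamma)$ on $U$, $f=-\operatorname{dist}(\cdot,\Gamma)$ on $V$, and $f=0$ on $\Gamma\cap W$. Then $f$ is continuous on $W$ and vanishes exactly on $\Gamma\cap W$.

Suppose that the proposition is false. If no component of a compact metric space meets both of two given closed subsets, then the space splits into two disjoint compact sets, one containing each subset \cite[Chapter I]{Wh}. So $\Gamma=\Gamma_1\sqcup\Gamma_2$, where $\Gamma_1$ contains all points with $\tau=0$ and $\Gamma_2$ contains all points with $\tau=1$ or $u_\infty=1$. Choose a relatively open neighborhood $\Omega$ of $\Gamma_1$ whose closure is a compact subset of $W$ and misses $\Gamma_2$ and $\{\tau=1\}$. Then $f\ne0$ on the relative boundary of $\Omega$. Hence the Brouwer degree of $f(\tau,\cdot)$ on the slice $\Omega_\tau$ is independent of $\tau$. It is $0$ for $\tau=1$, since that slice is empty. For $\tau=0$ the slice contains all zeros of $f(0,\cdot)$, a function on $(0,\infty)$ which is positive for small $b$ and negative for large $b$. So the degree is $-1$, a contradiction.
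\end{proof}

\section{Properties of the Solutions}

We first give a condition under which the area radius is monotone. Throughout this section, $v=u_0-1$ and $r_0=(u_0^2-1)^{-1/2}$.

\begin{prop}\label{mono}
If $P\in\cS_n$ and $v\le a^4/7$, then $s>0$ everywhere.
\end{prop}

\begin{proof}
By Lemma \ref{trap}(iii), $q<u_0$. So $u<u_0$ for $\ell>0$ and $J\le2vLN$. We will prove
\begin{equation}\label{two}
2u-\cos2\theta\ge a-2v,\qquad \frac{\sin2\theta}r\le\frac{u_0}{q\,r_0}.
\end{equation}
The hypothesis gives $u_0/(qr_0)\le\frac{8\sqrt{15}}{49}a<\frac57a\le a-2v$. Thus \eqref{two} implies $p+u\sigma>0$. By \eqref{nec}, $s/L$ then decreases to $1/L_\infty>0$, and the proposition follows.

Where $u\le1$ we have $\alpha\beta>0$, so $r^2\dot u\ge(q^2-u^2-2vu)N$. This is positive for $u\le a-v$. Hence $u>a-v$ everywhere, which proves the first inequality of \eqref{two} for $q\ge1$. For $q<1$ it suffices to show that $H=u-\cos2\theta$ is positive. At a zero of $H$ we have $\sin^22\theta=1-u^2$, and
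\[ \dot H=\dot u-\frac{2(1-u^2)}r<\frac{1-u^2}{r^2}\,(q^2N-2r)\le0 \]
by \eqref{u} and $qN<B\le2r$. So $H<0$ from then on. For large $\ell$ this gives $\dot\theta\le-r^{-1}\sin2\theta<0$, and $\theta$ has a limit $\theta_\infty$. By \eqref{th}, $\cos2\theta_\infty=u_\infty\in(0,1)$. Then $\dot\theta\le-c/\ell$, which is impossible.

For the second inequality, let $\bar r(\ell)=\max_{[0,\ell]}r$. At an interior maximum of $r$ we have $r=B\le u_0N$. So Lemma \ref{apriori} gives $r\ge q\bar r/u_0$, and this settles the case $\bar r(\ell)>r_0$. Otherwise
\begin{equation}\label{small}
0<\theta<\pi/2\quad\text{and}\quad z\le v\,\bar r(\ell)\quad\text{on }(0,\ell]\qquad(\bar r(\ell)\le r_0),
\end{equation}
because at a first point with $z=v\bar r(\ell)$, equation \eqref{ric} would give $\dot z<v(\bar r(\ell)^2/r_0^2-1)\le0$. In this case $r^{-1}\sin2\theta\le2z/r\le2vu_0/q$, and $2v\le1/r_0$.
\end{proof}

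\begin{proof}[Proof of Theorem \ref{T1}]
Apply Proposition \ref{cont} with $u_0$ fixed and $q$ running from $q_0$ to $\sqrt{2u_0-1}$. By Lemma \ref{trap}(iii) there is no solution at the end of this path. So the connected set contains a point with $u_\infty=1$. By \eqref{phys} and Proposition \ref{closed}, it gives the required family. Since $Lu$ increases, $T(0)=L_\infty\ge L_\infty u_\infty>u_0$. The rest of (a) and (b) follows from Lemmas \ref{decay}, \ref{asym} and \ref{trap}(iii), using $\rho=2mB_\infty/N_\infty$. Part (c) is Proposition \ref{mono}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Consider the points of $\cS_n$ with $u_0=8/7$ and $u_\infty=1$. They exist by Theorem \ref{T1} and satisfy $1<q^2<9/7$. By Lemma \ref{ends} and Proposition \ref{closed}, they form a compact set. Let $q_n^*>1$ be the least value of $q$ on this set.

For $1<q<q_n^*$, apply Proposition \ref{cont} to the polygonal path from $(1,\frac87)$ through $(q,\frac87)$ to $(q,\frac12(q^2+1))$. There is no solution at its end, so there is one with $u_\infty=1$ somewhere along it. By the choice of $q_n^*$, it lies over the second segment. In all cases $a=1$ and $v\le1/7$, so Proposition \ref{mono} applies.
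\end{proof}

So far the fermion mass has been determined by the solution through $N_\infty=2m^2$. In order to prescribe it, we need the range of $N_\infty$.

\begin{lemma}\label{mass}
Fix $q<1$.
\begin{enumerate}
\item[(i)] For fixed $n$ and small $v$, all $(q,u_0,b)\in\cS_n$ satisfy $N_\infty\le C(q,n)\sqrt v$.
\item[(ii)] For fixed $u_0$, $\inf\{N_\infty:(q,u_0,b)\in\cS_n\}\to\infty$ as $n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{u}, $\dot u<0$ wherever $u\ge q$.

(i) Here the constants depend only on $q$ and $n$. By Proposition \ref{mono}, $r$ increases. Let $\ell_1$ be the point where $u=1$. We claim that $r(\ell_1)>r_0$. Otherwise \eqref{small} gives $rz\le vr_0^2<\frac12$ at $\ell_1$. For $\ell\ge\ell_1$ we have $z>0$, and
\[ \dl(rz)=r(u-1)+z\,\big(s-2+(u+1)rz\big) \]
is negative while $rz<\frac12$. So $rz<\frac12$ for all $\ell\ge\ell_1$. Then $\dot\alpha/\alpha=(1-(u+1)rz)/r>0$, contrary to $\alpha\in L^2$.

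Let $\ell_2>\ell_1$ be the first point where $r^2(1-u)=1$, and put $r_2=r(\ell_2)$. Then $r_2>r_0$ is large. For $\ell\le\ell_1$ we have $r^2(u-1)\le C$, since otherwise \eqref{ric} would give more than $n$ zeros of $\alpha$ in $[\ell-r(\ell)/2,\ell]$. Hence
\begin{equation}\label{box}
r_2/2\le r\le r_2,\qquad |u-1|\le Cr_2^{-2}\qquad\text{on }[\ell_2-r_2/2,\,\ell_2].
\end{equation}
On this interval, in the variable $\ell/r_2$, the pair $(\alpha,r_2\beta)$ solves a linear system with bounded coefficients. So $\alpha^2+r_2^2\beta^2$ is everywhere comparable to its maximum $M$ there. With $\ell_3=\ell_2-r_2/4$, we claim that
\[ \int_{\ell_2-r_2/2}^{\ell_3}\alpha^2\ge c\,r_2M . \]
Otherwise, normalizing $M=1$, we would get a sequence of uniformly Lipschitz solutions on an interval of length $\frac14$ with $\alpha\to0$ uniformly and $|r_2\beta|\ge c$. This contradicts $r_2\dot\alpha=(r_2/r)\alpha-(u+1)r_2\beta$.

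For $\ell\ge\ell_2$ we have $1-u\ge r_2^{-2}$, so \eqref{th} gives $\int_{\ell_2}^\infty(\alpha^2+\beta^2)\le r_2^2\,(\alpha\beta)(\ell_2)\le r_2M$. Therefore $\int_{\ell_3}^\infty(\alpha^2+\beta^2)\le2r_2M\le C\int_0^{\ell_3}\alpha^2$. As $L$ increases, $N_\infty\le CN(\ell_3)$. Finally, on $[\ell_3,\ell_2]$, \eqref{u} gives $-\dot u\ge cN(\ell_3)/r_2^2$. Comparing with \eqref{box}, we get $N(\ell_3)\le C/r_2\le C\sqrt v$.

(ii) Suppose that $N_\infty\le N_*$ along a sequence with $n\to\infty$. By Lemma \ref{ends}(ii), we may assume that the parameters $b$ converge to some $b_*\ge0$.

If $b_*=0$, then $r\to\ell$ and $u\to u_0$ on compact intervals. Fix $\ell_1>2u_0N_*$. For large $n$ we have $s\ge\frac12$ and $-\dot u\le CN_*/r^2$ beyond $\ell_1$. So $u_\infty\ge u_0-CN_*/\ell_1-o(1)$. This exceeds $1$ if $\ell_1$ is large, a contradiction.

If $b_*>0$, the limit orbit avoids $\Sigma^\circ$, is global, and has $N\le N_*$. The zeros of $\alpha$ on the approximating orbits lie in the initial interval where $u>1$, so these intervals exhaust $(0,\infty)$. Hence the limit orbit has $u\ge1$ everywhere, and thus $w=u-1>0$ because $\dot u<0$. The derivation of \eqref{step1} applies to it. It gives $r\to\infty$, so $s\to1$ and $L$ is bounded, and then
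\[ w\ge c/r,\qquad 0<-\dot u\le C/r^2 . \]
For large $\ell$, the function $\mathcal E=Lp/w$ is therefore comparable to $\alpha^2+\beta^2/w$. By \eqref{p},
\[ \dot{\mathcal E}=-\frac{\dot u}{w^2}\Big(2\beta^2-\frac{2\alpha\beta}r\Big)+\frac{2s\alpha\beta}{r^2w}
\ \ge\ -\frac{C|\alpha\beta|}{r^2w}\ \ge\ -Cr^{-3/2}\,\mathcal E . \]
So $\mathcal E\ge c$, and $w\alpha^2+\beta^2\ge cw\ge c'/\ell$. This contradicts the boundedness of $L$ and $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $q=e/m$ and $u_+=1+q^4/7$. By Lemma \ref{mass}(ii), for all large $n$ every $(q,u_+,b)\in\cS_n$ has $N_\infty>2m^2$. Fix such an $n$. By Lemma \ref{mass}(i), there is $u_-\in(1,u_+)$ such that every $(q,u_-,b)\in\cS_n$ has $N_\infty<2m^2$.

Apply Proposition \ref{cont} with $q$ fixed and $u_0$ running from $u_-$ to $u_+$. Since $q<1$, all solutions have $u_\infty<1$, so the connected set joins the two ends of the path. By continuity it contains a point with $N_\infty=2m^2$. By \eqref{phys}, the corresponding solution has mass $m$, charge $e$ and $\omega<m$. By Proposition \ref{mono}, it has $dR/dx>0$.
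\end{proof}

\end{document}
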